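# Constant-Factor Approximation Algorithms for Multi-Tier Flexible Graph Connectivity and Multiway Connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

We remove the factor $\log n$ from the approximation ratios of some network design problems with non-uniform requirements.

In $k$-tier Flexible Graph Connectivity ($k$-tier FGC), a graph has edge costs, edge tiers $E_1\subseteq\dots\subseteq E_k$ and requirements $q_1,\dots,q_k$. The task is to buy a cheapest edge-set such that every cut contains $q_i$ bought edges of $E_i$ for some $i$. We give a randomized $O(k^3\log^2k)$-approximation algorithm that runs in polynomial time for each fixed $k$. The best previous ratio was $O(k^2\log n)$. We also show that ratio $k/2-3$ is NP-hard to achieve.

In the $k$-Way Connected Subgraph problem, every partition of the nodes into $i+1\le k$ parts must be crossed by capacity $R_i$. The best previous ratio was $O(k\log n)$, even for unit capacities. For fixed $k$, we obtain a constant ratio for unit capacities, and ratio $O(\log\log U)$ when the capacities are within a factor $U$ of each other.

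We build on the idea of Bansal, Cheriyan, Khanna and Simmons of combining knapsack-cover inequalities with an algorithm that covers small cuts. Our main tool is a new covering algorithm. It meets arbitrary demands on the $\alpha$-approximate minimum cuts of a graph at $O(\alpha^2\log^2\alpha)$ times the LP cost.

## 1 Introduction

Many network design problems ask for a cheapest subgraph in which every cut passes some test. When the test is that the cut has at least $q$ edges, Jain's method [18] gives ratio $2$. When edges differ in capacity or reliability, the uncrossing behind that method breaks down.

The standard substitute is to round an LP solution independently and take a union bound over the near-minimum cuts. This works for many kinds of tests, but it loses a factor $\log n$, where $n$ is the number of nodes. We show that this loss is unnecessary for two problems on which it had not been avoided. We review the earlier work, define the problems, and then state the results.

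Graphs are undirected and may have parallel edges. Costs are non-negative, and we scale them to be integers. Instances are assumed feasible, $\mathrm{opt}$ is the optimal cost, and $c(x)=\sum_e c_ex_e$. We write $\delta_F(S)$ for the set of edges of $F$ with exactly one end in $S$. Cuts are non-trivial unless stated otherwise, and logarithms are to base $2$.

### 1.1 Related Work

Carr et al. [6] introduced knapsack-cover inequalities to capacitated network design. Chakrabarty et al. [7] combined them with cut counting and independent rounding. They obtained logarithmic ratios for uniform, nearly uniform and multiway requirements.

Flexible graph connectivity is due to Adjiashvili et al. [1]. Its two-parameter form, $(p,q)$-FGC, is due to Boyd et al. [4]. Constant ratios are known for some values of $p$ and $q$ [2, 3, 4, 11], and Ibrahimpur and Végh [17] gave ratio $O(\log n)$ for all values. Chandrasekaran, Jiang and Kalathur [10] introduced $k$-tier FGC and gave ratio $O(k^2\log n)$. They report that the journal version of [17] obtained the same model and result independently. They also observe that uncrossing and small-cut covering do not appear to extend to three tiers.

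Our starting point is the paper of Bansal, Cheriyan, Khanna and Simmons [3]. It defines small cuts using the fractional capacities of an LP solution. It then uses knapsack-cover inequalities to show that the remaining edges cover these cuts fractionally, and rounds with an algorithm for Cover Small Cuts [2, 24]. This gives ratio $7$ for $(1,q)$-FGC and ratio $O(\log R)$ for a uniform capacity requirement $R$.

The closest structural result is due to Klein, Olver and Yeoh [21]. Using the polygon representation, they cover each cut of value below $41/40$ times the minimum by a bounded number of cuts from one laminar family. Our Proposition 13 is a randomized analogue for every approximation factor.

### 1.2 Multi-Tier Flexible Graph Connectivity

An instance of $k$-tier FGC consists of a graph $G=(V,E)$ with costs $c$, tiers $E_1\subseteq\dots\subseteq E_k=E$, and integers $1\le q_1\le\dots\le q_k$. A cut $S$ is *safe* for $F\subseteq E$ if $|\delta_F(S)\cap E_i|\ge q_i$ for some $i$. We seek a cheapest $F$ for which every cut is safe.

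One tier gives the $q_1$-edge-connected spanning subgraph problem, and two tiers give $(p,q)$-FGC. As in [10], we regard $k$ as fixed, since testing feasibility is a minimum cut problem with $k$ objectives.

### 1.3 Multiway and Nearly Uniform Requirements

The next two problems are from [7]. In both, each edge has a cost and a positive integer capacity $u_e$, and we seek a cheapest feasible spanning subgraph.

- In **$k$-Way Connected Subgraph**, we are given $R_1\le\dots\le R_{k-1}$. Each partition of $V$ into $i+1$ non-empty parts must be crossed by capacity at least $R_i$. The known ratio is $O(k\log n)$. The authors of [7] remark that it is unclear how to improve it even for unit capacities.
- In **nearly uniform Cap-SNDP**, every pair of nodes has a requirement in $[R,\gamma R]$. Each cut separating the pair must have at least that capacity. The known ratio is $O(\gamma\log n)$.

The number of *capacity classes* is the number of distinct values of $\lfloor\log u_e\rfloor$. It is at most $2+\log(u_{\max}/u_{\min})$.

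### 1.4 Our results

Our algorithms are randomized and always return a feasible solution. Costs and running times are bounded in expectation.

**Theorem 1.** *For every fixed $k\ge2$, there is a polynomial-time $O(k^3\log^2k)$-approximation algorithm for $k$-tier FGC.*

The ratio must grow polynomially with $k$.

**Theorem 2.** *For every fixed $k\ge9$, it is NP-hard to approximate $k$-tier FGC within a factor $k/2-3$.*

**Theorem 3.** *Let $s$ be the number of capacity classes. For fixed $k\ge 2$ and $\gamma\ge1$, there are polynomial-time algorithms with ratio*

1. *$O(k^3\log^2k+k^2\log s)$ for $k$-Way Connected Subgraph;*
2. *$O(\gamma^2\log^2(2\gamma)+\gamma\log s)$ for nearly uniform Cap-SNDP.*

These ratios are constant for unit capacities, and more generally for any bounded number of distinct capacities. They are $O(\log\log n)$ for polynomially bounded capacities. We do not obtain a constant for unrestricted capacities.

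Theorems 1 and 3 rest on the following rounding theorem. Let $H$ be a capacitated graph with minimum cut value $\lambda>0$. An *$\alpha$-cut* of $H$ is a cut of capacity at most $\alpha\lambda$. A *link* is an edge on the same nodes that need not belong to $H$.

**Theorem 4.** *Let $\alpha\ge2$ be an integer, let $L$ be a set of links with costs $c$, let $L_1,\dots,L_s\subseteq L$, and let $x\in[0,1]^L$. In time $n^{O(\alpha)}$ times a polynomial in the input size, one can find $F\subseteq L$ of cost $O(\alpha^2\log^2\alpha+\alpha\log s)\,c(x)$ such that*
$$|F\cap\delta_{L_i}(S)|\ \ge\ \lfloor x(\delta_{L_i}(S))\rfloor\qquad\text{for every $\alpha$-cut $S$ of $H$ and every $i$.}$$

**Example.** A factor $\alpha$ is unavoidable. Let $H$ be a unit-capacity star with $\ell$ leaves. Put a unit-cost link with $x_e=1/\alpha$ parallel to each edge. Any $\alpha$ leaves form an $\alpha$-cut, so $F$ needs $\ell-\alpha+1$ links, whereas $c(x)=\ell/\alpha$.

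### 1.5 Organization of the Paper

Section 2 collects the tools and outlines the method. Section 3 derives Theorem 1 from Theorem 4, and Section 4 proves Theorem 4. Sections 5 and 6 prove Theorems 3 and 2, respectively.

## 2 Preliminaries: Tools and Overview of the Algorithms

### 2.1 Knapsack-Cover Inequalities

A knapsack-cover inequality assumes that a set $A$ is already bought, and constrains the other edges to meet the remaining requirement. We need these inequalities for only one set $A$, but that set depends on the LP solution. The method of Carr et al. [6] resolves this circularity.

**Lemma 5.** *Suppose that for each $A\subseteq E$ we can construct, in polynomial time, a system $\mathcal K(A)$ of linear inequalities that is satisfied by the incidence vector of every feasible solution. Given $F_0\subseteq E$ and $\tau\in(0,1]$, we can find in polynomial time a vector $x\in[0,1]^E$ with $c(x)\le\mathrm{opt}$ that satisfies $\mathcal K(A(x))$, where $A(x)=F_0\cup\{e:x_e\ge\tau\}$.*

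*Proof.* For an integer $z$, run the ellipsoid method [13] on the polytope defined by $x\in[0,1]^E$, $c(x)\le z$ and all the systems $\mathcal K(A)$. For a query $x$, test only the first two conditions and $\mathcal K(A(x))$. Stop successfully if $x$ passes.

If no query passes, then every answer was a valid separating inequality. The method then certifies that the polytope is empty, so $\mathrm{opt}>z$. Binary search finds a value $z$ that succeeds while $z-1$ fails. The vector found for $z$ has $c(x)\le z\le\mathrm{opt}$. ∎

### 2.2 The Cover Small Cuts problem

The input is a graph with non-negative rational capacities, a threshold, and links with costs. A cut is *small* if its capacity is below the threshold. The task is to choose links so that every small cut contains one.

**Proposition 6** ([24]; see also [2, 3]). *There is a polynomial-time algorithm that returns a solution of cost at most $5c(x)$ for every $x\ge0$ that has total value at least $1$ on the links of each small cut.*

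### 2.3 Near-minimum cuts, tree packings and VC-dimension

A graph has $n^{O(\alpha)}$ $\alpha$-cuts, and they can be listed in time $n^{O(\alpha)}$ times a polynomial [19, 22].

By the theorem of Nash-Williams and Tutte [23], a $2t$-edge-connected graph has $t$ edge-disjoint spanning trees. Apply this after scaling the capacities $w$ of $H$ to integers with $\lambda$ even. We obtain a random spanning tree that contains each edge $e$ with probability at most $2w_e/\lambda$. As in Karger [20], this gives the following.

**Proposition 7.** *There is a random spanning tree $T$ of $H$ with $\mathbb E|\delta_T(S)|\le2\alpha$ for every $\alpha$-cut $S$.*

A set $\mathcal V\subseteq\{0,1\}^J$ of VC-dimension at most $d$ contains at most $d|\mathcal V|$ pairs at Hamming distance one [16]. Haussler [15] derived the next lemma from this fact. Here $\operatorname{Var}(v_e\mid\cdot)$ denotes the conditional variance, averaged over the condition.

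**Lemma 8.** *If the support of a random vector $v\in\{0,1\}^J$ has VC-dimension at most $d$, then $\sum_{e\in J}\operatorname{Var}(v_e\mid v_{J-e})\le d$.*

*Proof.* Let $\pi$ be the distribution of $v$. The sum equals $\sum\pi(a)\pi(b)/(\pi(a)+\pi(b))$, taken over the pairs in the support at distance one. Each term is at most $\min\{\pi(a),\pi(b)\}$. Applying the bound of [16] to each level set of $\pi$ bounds the total by $d\int_0^1|\{a:\pi(a)>t\}|\,dt=d$. ∎

### 2.4 Overview of Our Algorithms

Each algorithm has two stages. The first stage buys a subgraph that meets the requirements roughly, using the small cuts defined by fractional capacities as in [3]. Every cut that is still deficient is then a near-minimum cut of this subgraph.

In the second stage, knapsack-cover inequalities show that each deficient cut can be repaired fractionally within a single tier. Both the tier and the demand vary from cut to cut, so Proposition 6 does not apply. Theorem 4 takes its place.

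The algorithm for Theorem 4 samples links at a constant multiple of their LP values, re-solves the LP, and repeats. (Re-solving after sampling is familiar from [5].) We prove that each round halves the LP value in expectation. For this, we split a near-minimum cut into $O(\alpha)$ pieces taken from a few laminar families. This lets us charge a sampling failure to links that see the failure in a neighbourhood of bounded weight, so the union bound does not involve $n$. Local charging of this kind comes from quasi-uniform sampling in geometric set cover [25, 9].

## 3 $O(k^3\log^2k)$-Approximation Algorithm for $k$-tier FGC

### 3.1 A coarse solution

The next lemma adapts the first phase of the capacitated algorithm in [3]. We give up a little capacity in each class in exchange for a lower cost.

**Lemma 9.** *Let the capacities $u_e\in(0,1]$ fall into $s$ classes. Let $x\in[0,1]^E$ satisfy $\sum_{e\in\delta_E(S)}u_ex_e\ge1$ for every cut $S$. In polynomial time we can find $F\subseteq E$ of cost $O(\log(2s))\,c(x)$ with $u(\delta_F(S))\ge1/4$ for every cut $S$.*

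*Proof.* Round the capacities down to powers of two. Let $B_1,\dots,B_s$ be the classes, and let $\bar u_1,\dots,\bar u_s$ be their rounded capacities. Put
$$\varepsilon_j=\frac{\bar u_j}{16}+\frac1{8s},\qquad\lambda_0=\frac12,\qquad\lambda_j=\lambda_{j-1}-\varepsilon_j.$$
Since $\sum_j\bar u_j\le2$, we have $\lambda_s\ge1/4$.

Start with $F=\emptyset$ and process the classes in order. In stage $j$, define capacities $w$ as follows. An edge of $F$ has its rounded capacity. An edge $e\in B_l$ with $l>j$ has capacity $\bar u_lx_e$. All other edges have capacity zero. Throughout the stage, every cut will satisfy
$$w(\delta_E(S))+\bar u_j\,x(\delta_{B_j\setminus F}(S))\ \ge\ \lambda_{j-1}.\tag{1}$$
This holds at the start of stage 1. Buying an edge of $B_j$ preserves it, because $x_e\le1$. If the stage ends with $w(\delta_E(S))\ge\lambda_j$ for all cuts, then (1) holds at the start of the next stage.

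For $t=1/\bar u_j,\dots,1,0$, solve Cover Small Cuts with capacities $w$, threshold $\lambda_j-t\bar u_j$ and links $B_j\setminus F$. Add the solution to $F$. The first threshold is negative. Each later threshold exceeds its predecessor by $\bar u_j$, and each small cut gains at least $\bar u_j$. So after each call, all cuts have reached the current threshold.

By (1), the links of a small cut have $x$-value at least $t+\varepsilon_j/\bar u_j$. Thus $x/(t+\varepsilon_j/\bar u_j)$ is a fractional cover. By Proposition 6, stage $j$ costs at most $\sum_{e\in B_j}c_ex_e$ times
$$5\sum_{t=0}^{1/\bar u_j}\frac1{t+\varepsilon_j/\bar u_j}\ \le\ 5\Big(16+\ln\big(1+1/\varepsilon_j\big)\Big)=O(\log(2s)).$$

A minimum cut computation lets us skip the thresholds that have no small cut. Every remaining call adds an edge, so the time is polynomial. ∎

### 3.2 Repairing the unsafe cuts

Suppose that $S$ is unsafe for $A\subseteq E$, and put $D_i(A,S)=q_i-|\delta_A(S)\cap E_i|\ge1$. The knapsack-cover inequality for this pair, also used in [10], is
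$$\sum_{i=1}^k\frac{x(\delta_{E_i\setminus A}(S))}{D_i(A,S)}\ \ge\ 1.\tag{2}$$
It is valid, because a feasible solution makes one of the terms at least $1$.

**Algorithm 1.**

1. Set $u_e=\max\{1/q_i:e\in E_i\}$. Minimize $c(x)$ over $x\in[0,1]^E$ subject to $\sum_{e\in\delta_E(S)}u_ex_e\ge1$ for all cuts. Round the solution to $F_0$ by Lemma 9.
2. List the cuts that are unsafe for $F_0$.
3. Apply Lemma 5 with $\tau=1/k$, where $\mathcal K(A)$ consists of (2) for the listed cuts that are unsafe for $A$. Call the result $x^*$, and put $A=A(x^*)$.
4. Apply Theorem 4 with $H=(V,F_0,u)$, $\alpha=4k$, $L=E\setminus A$, $L_i=E_i\setminus A$ and the vector $kx^*$ restricted to $L$. Call the result $F$, and return $A\cup F$.

*Proof of Theorem 1.* A safe cut has $u$-capacity at least $1$, so the LP in step 1 has value at most $\mathrm{opt}$. It can be separated by a minimum cut computation. There are at most $k$ capacity classes, so $c(F_0)=O(\log k)\,\mathrm{opt}$.

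The minimum cut of $H$ is at least $1/4$. A cut that is unsafe for $F_0$ satisfies
$$u(\delta_{F_0}(S))\le\sum_i|\delta_{F_0}(S)\cap E_i|/q_i<k.$$
It is therefore a $4k$-cut of $H$, and step 2 takes polynomial time.

In step 4 we have $kx^*_e<1$ for all $e\in L$. Consider a cut $S$ that is unsafe for $A$. It is on the list, since $F_0\subseteq A$. By (2), some $i$ has $kx^*(\delta_{L_i}(S))\ge D_i(A,S)$. As $D_i(A,S)$ is an integer, $F$ contains at least that many links of $\delta_{L_i}(S)$. Hence $S$ is safe for $A\cup F$.

Finally, $c(A\setminus F_0)\le k\cdot\mathrm{opt}$, and $F$ has expected cost $O(k^2\log^2k)\cdot k\cdot\mathrm{opt}$. ∎

## 4 Rounding on Near-Minimum Cuts

In this section $\delta(S)$ means $\delta_L(S)$, and the *weight* of a set of links is its total $x$-value. The symbol $\triangle$ denotes symmetric difference. The objects constructed in Sections 4.1–4.4 are used only in the analysis.

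### 4.1 Clustering the edges of a tree

Let $T$ be a rooted tree whose node-set $W$ contains the ends of all links. For $a\in T$, let $L(a)$ be the set of links whose ends are separated by $T-a$. For $I\subseteq T$, let $L(I)$ be the symmetric difference of the sets $L(a)$ with $a\in I$.

Let $X(I)$ be the unique node-set that avoids the root and has $\delta_T(X(I))=I$. The maps $L(\cdot)$ and $X(\cdot)$ preserve symmetric differences, and $\delta(X(I))=L(I)$.

The family $\{L(a):a\in T\}$ has VC-dimension at most $3$. To see this, take four links. The subtree spanned by their at most $8$ ends splits into at most $13$ paths, and $L(a)$ meets the four links in the same set for all edges $a$ of one path. Including the empty set, at most $14<16$ subsets occur.

The following is Haussler's packing argument [15], adapted to weighted links.

**Lemma 10.** *Let $\eta>0$, and let $Z$ contain each link $e$ independently with probability $p_e=\min\{1,\eta x_e\}$. Let $\nu$ be a distribution on the edges of $T$. Draw $a$ from $\nu$, and then draw $b$ from $\nu$ conditioned on $L(b)\cap Z=L(a)\cap Z$. Then $\mathbb E\,x(L(a)\triangle L(b))\le6/\eta$.*

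*Proof.* Let $v$ be the incidence vector of $L(a)$, and put $\varphi_e=\mathbb E_Z\operatorname{Var}(v_e\mid v_{Z-e})$. The set $Z-e$ is independent of the event $e\in Z$. So Lemma 8 gives
$$\sum_ep_e\varphi_e=\mathbb E_Z\sum_{e\in Z}\operatorname{Var}(v_e\mid v_{Z-e})\le3.$$
Given $Z$ and $v_Z$, the edges $a$ and $b$ are independent and identically distributed. Hence $\Pr[e\in L(a)\triangle L(b)]=2(1-p_e)\varphi_e$. The lemma follows, because $x_e(1-p_e)\le p_e/\eta$. ∎

### 4.2 Reducing the number of tree edges in a cut

A *quotient* of $W$ is obtained by identifying nodes. Links keep their ends and may become loops. A subset of a quotient is also viewed as a subset of $W$, with the same set of crossing links.

**Lemma 11.** *Let $r\ge1$ and $m>0$. Let $S\subseteq W$ be a random set that always satisfies $|\delta_T(S)|\le r$ and $x(\delta(S))\le m$. There are a laminar family $\mathcal X$ on $W$, a quotient $W'$ of $W$, and a tree $T'$ on $W'$ with the following property. With probability at least $1/6$, there are $S'\subseteq W'$ and $X_1,\dots,X_t\in\mathcal X$, with $t\le r$, such that*
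$$|\delta_{T'}(S')|\le\tfrac23r,\qquad\sum_{j}x(\delta(X_j))\le112\,rm,\qquad\delta(S)=\delta(S')\triangle\delta(X_1)\triangle\cdots\triangle\delta(X_t).$$
*The set $S'$ may be trivial.*

*Proof.* Put $I=\delta_T(S)$. If $I$ is always empty, there is nothing to prove. Otherwise put $\nu(a)=\Pr[a\in I]/\mathbb E|I|$. We make some random choices that are independent of $S$, and fix them at the end.

Sample $Z$ as in Lemma 10, with $\eta=1/(4m)$. Call $L(a)\cap Z$ the *trace* of $a$. For each non-empty trace that occurs, choose a representative among the edges with that trace. Draw it from $\nu$ conditioned on the trace, or choose it arbitrarily if the trace has probability zero. Let $T^*$ be the set of representatives, and let $a^*$ be the representative for $a$. Define
$$K(a)=\begin{cases}\{a\}&\text{if the trace of $a$ is empty,}\\ \{a\}\triangle\{a^*\}&\text{otherwise.}\end{cases}$$

Call $J\subseteq T$ *closed* if $L(J)\cap Z=\emptyset$. Closed sets are preserved by symmetric differences, and every $K(a)$ is closed. The representatives have distinct non-empty traces. Consequently,
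$$\text{every non-empty closed subset of $T^*$ has at least three edges.}\tag{3}$$

**Claim 12.** *The family $\mathcal X=\{X(K(a)):a\in T\setminus T^*\}$ is laminar.*

*Proof.* Let $X=X(K(a))$ and $Y=X(K(b))$ with $a\ne b$, and put $J=\delta_T(X\cap Y)$. No link of $Z$ crosses $X$ or $Y$, so $J$ is closed. Also $J\subseteq K(a)\cup K(b)$.

Take the symmetric difference of $J$ with $K(a)$ if $a\in J$, and with $K(b)$ if $b\in J$. The result is a closed set of at most two representatives, so it is empty by (3). Thus $X\cap Y$ is one of $\emptyset$, $X$, $Y$ and $X\triangle Y$. In the last case it is again empty, since $X\cap Y$ and $X\triangle Y$ are disjoint. ∎

*The new tree.* In the graph $(W,T\cup Z)$, contract $Z$ and $T\setminus T^*$. Call the result $B$, and let $W'$ be its node-set. The edge-sets of the cuts of $B$ are exactly the non-empty closed subsets of $T^*$. By (3), $B$ is $3$-edge-connected or has one node. Doubling its edges and applying [23] gives three spanning trees of $B$ such that each edge lies in at most two of them. Let $T'$ be one of the three, chosen uniformly.

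*The decomposition.* Suppose that $I$ is closed. Let $I^\circ$ be the symmetric difference of $I$ and all the sets $K(a)$ with $a\in I$. This deletes each edge of $I$ or replaces it by its representative, and then cancels repeated edges in pairs. So $I^\circ$ is a closed subset of $T^*$ with $|I^\circ|\le r$.

Hence $S'=X(I^\circ)$ is a subset of $W'$, and $\delta_B(S')=I^\circ$. At least one of the three trees contains at most $2r/3$ edges of $I^\circ$. Take the sets $X_j$ to be $X(K(a))$ for $a\in I\setminus T^*$. The required identity for $\delta(S)$ then follows by linearity.

*The probabilities.* The set $I$ fails to be closed with probability at most $\eta m=1/4$.

Next, draw $a$ from $\nu$ and consider $\mathbb E\,x(L(K(a)))$. Non-empty traces contribute at most $6/\eta$, by Lemma 10. An edge with $x(L(a))=\xi$ has empty trace with probability at most $e^{-\eta\xi}$. So empty traces contribute at most $\max_\xi\xi e^{-\eta\xi}\le1/\eta$. Therefore
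$$\mathbb E\sum_{a\in I}x(L(K(a)))\ \le\ \mathbb E|I|\cdot7/\eta\ \le\ 28\,rm.$$
The sum exceeds $112\,rm$ with probability at most $1/4$.

All the requirements thus hold with probability at least $\frac12\cdot\frac13$. Some outcome of the auxiliary choices achieves this probability over $S$ alone. ∎

### 4.3 Covering near-minimum cuts by laminar families

Set
$$h=\lfloor\log_{3/2}(4\alpha)\rfloor+1,\qquad g=(452\alpha)^h,\qquad p=6^{-h}/2.$$
Note that $\log g=O(\log^2\alpha)$ and $\log(1/p)=O(\log\alpha)$.

An *$m$-frame* $\Phi$ consists of a tree $T$ on $V$ and laminar families $\mathcal X_1,\dots,\mathcal X_h$ on $V$, all of whose members $X$ have $x(\delta(X))\le gm$. It *captures* $S$ if both of the following hold:

- $|\delta_T(S)|\le4\alpha$;
- $\delta(S)$ is contained in the union of at most $12\alpha$ sets $\delta(X)$ with $X\in\bigcup_j\mathcal X_j$.

**Proposition 13.** *For each $m>0$, there is a random $m$-frame that captures each $\alpha$-cut $S$ with $x(\delta(S))\le m$ with probability at least $p$.*

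*Proof.* There are finitely many frames and cuts. By the minimax theorem, it suffices to fix a distribution on these cuts and find one frame that captures a random cut with probability at least $p$.

By Proposition 7 and Markov's inequality, some tree $T$ has $|\delta_T(S)|\le4\alpha$ with probability at least $1/2$. Condition on this event. For $j=0,\dots,h-1$, apply Lemma 11 with
$$r_j=4\alpha(2/3)^j\ge1,\qquad m_j=(452\alpha)^jm.$$
After each application, condition on its success and continue with $S'$ and $T'$. This is allowed because
$$x(\delta(S'))\le m_j+112\,r_jm_j\le m_{j+1}.$$

All applications succeed with total probability at least $p$. The final set is crossed by at most $4\alpha(2/3)^h<1$ tree edges, so it is trivial. Thus $\delta(S)$ is the symmetric difference of at most $\sum_jr_j\le12\alpha$ sets $\delta(X)$, each of weight at most $gm$. Delete all heavier members from the $h$ laminar families to obtain the frame. ∎

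A frame gives each link $e$ a *neighbourhood* $N(e)$. For each $j$ and each end of $e$, take the largest member $X$ of $\mathcal X_j$ that contains this end but not the other, if there is one. Let $N(e)$ be the union of the resulting sets $\delta(X)$. Then $x(N(e))\le2hgm$.

**Lemma 14.** *Suppose that the frame captures $S$ and that $x(\delta(S))\ge D>0$. Put $\theta=D/(48\alpha)$. The links $e\in\delta(S)$ with $x(N(e)\cap\delta(S))\ge\theta$ have total weight at least $2\theta$.*

*Proof.* Some member $X$ of some $\mathcal X_j$ has $x(P)\ge4\theta$, where $P=\delta(S)\cap\delta(X)$.

For $e\in P$, let $X_e\supseteq X$ be the member of $\mathcal X_j$ chosen for the end of $e$ that lies in $X$. For $e,f\in P$, the sets $X_e$ and $X_f$ are nested, say $X_e\subseteq X_f$. Then $f$ has one end in $X\subseteq X_e$ and its other end outside $X_f$. So $f\in\delta(X_e)\subseteq N(e)$. Hence, of any two links of $P$, one lies in the neighbourhood of the other.

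Let $U=\{e\in P:x(N(e)\cap P)<\theta\}$. Then
$$x(U)^2\ \le\ 2\sum_{e\in U}x_e\,x(N(e)\cap U)\ \le\ 2\theta\,x(U).$$
Thus $x(U)\le2\theta$, and $x(P\setminus U)\ge2\theta$. ∎

### 4.4 One round of sampling

Let $C=c_0(\alpha^2\log^2\alpha+\alpha\log s)$, where $c_0\ge1536$ is a sufficiently large absolute constant.

**Lemma 15.** *Let $x\in[0,1/C]^L$, and let $F$ contain each link $e$ independently with probability $Cx_e$. For an $\alpha$-cut $S$, say that $(S,i)$ fails if $M=x(\delta_{L_i}(S))$ satisfies $M\ge1$ and $|F\cap\delta_{L_i}(S)|<M$. There is a vector $y\in[0,1]^L$, depending on $F$, such that*

- *$\mathbb E\,y_e\le x_e/2$ for every link $e$;*
- *$y(\delta_{L_i}(S))\ge x(\delta_{L_i}(S))$ for every failing pair $(S,i)$.*

*Proof.* For each $i$ and each $D\in\{1,2,4,\dots\}$, apply Proposition 13 to the link-set $L_i$ with $m=2D$. Take the resulting random frame independently of $F$.

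Fix $i$, $D$ and an outcome $\Phi$ of the frame, with tree $T$. Put $\theta=D/(48\alpha)$. Call $e\in L_i$ *bad* if some $S\subseteq V$ satisfies
$$|\delta_T(S)|\le4\alpha,\qquad x(N(e)\cap\delta(S))\ge\theta,\qquad|F\cap N(e)\cap\delta(S)|<2D.\tag{4}$$

*A link is rarely bad.* List the ends of the links in $N(e)$ according to a preorder of $T$, and give each end the weight of its link. The total weight is at most $8hgD$.

Cut the list greedily into consecutive blocks of weight at most $\beta=\theta/(16\alpha)=D/(768\alpha^2)$. Each end has weight at most $1/C\le\beta/2$. So every block except the last has weight more than $\beta/2$, and there are at most $b=12288\,\alpha^2hg+1$ blocks.

The nodes below a tree edge form an interval of the preorder. Hence, if $|\delta_T(S)|\le4\alpha$, membership in $S$ changes at most $8\alpha$ times along the list. Label each block as *inside* $S$, *outside* $S$, or *mixed*. The labelling is determined by the side of the first end and by the block, or gap between blocks, in which each change occurs. So at most $2(2b)^{8\alpha}$ labellings arise.

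Given a labelling, let $K$ be the set of links of $N(e)$ with one end in an inside block and the other in an outside block. The mixed blocks have total weight at most $8\alpha\beta=\theta/2$. So (4) implies that $x(K)\ge\theta/2$ and $|F\cap K|<2D$.

For a fixed $K$ with $x(K)\ge\theta/2$, we have $\mathbb E|F\cap K|\ge CD/(96\alpha)\ge4D$. The Chernoff bound and a union bound over the labellings give
$$\Pr_F[e\text{ is bad}]\ \le\ 2(2b)^{8\alpha}\exp\big(-CD/(768\alpha)\big).$$
Summing over $i$ and $D$,
$$\sum_{i,D}\Pr_{F,\Phi}[e\text{ is bad for }(i,D,\Phi)]\ \le\ 4s(2b)^{8\alpha}\exp\big(-C/(768\alpha)\big)\ \le\ \frac p{2C}.\tag{5}$$
The last inequality holds for large $c_0$, because $\log b=O(\log^2\alpha)$ and $\log(1/p)=O(\log\alpha)$.

*The vector $y$.* Define
$$y_e=\min\Big\{1,\ \frac{Cx_e}{p}\sum_{i,D}\Pr_\Phi[e\text{ is bad for }(i,D,\Phi)]\Big\},$$
where $F$ is held fixed in the probability. By (5), $\mathbb E\,y_e\le x_e/2$.

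Let $(S,i)$ fail, and choose $D$ with $D\le M<2D$. For a frame $\Phi$ belonging to $(i,D)$, put $z^\Phi_e=Cx_e$ if $e$ is bad, and $z^\Phi_e=0$ otherwise. Note that $z^\Phi_e\le1$.

With probability at least $p$, the frame captures $S$. In that case all the links provided by Lemma 14 are bad, since $S$ itself satisfies (4) for them. It follows that
$$z^\Phi(\delta_{L_i}(S))\ge2C\theta\ge2D>M.$$

Let $Y=\{e\in\delta_{L_i}(S):y_e=1\}$. If $|Y|\ge M$, we are done. Otherwise, every capturing frame has $z^\Phi(\delta_{L_i}(S)\setminus Y)\ge M-|Y|$. For $e\in\delta_{L_i}(S)\setminus Y$ we have $y_e\ge\mathbb E_\Phi[z_e^\Phi]/p$. So $y(\delta_{L_i}(S)\setminus Y)\ge M-|Y|$, as required. ∎

### 4.5 The algorithm and its total cost

**Algorithm 2.**

1. List the $\alpha$-cuts, and give each pair $(S,i)$ the demand $\lfloor x(\delta_{L_i}(S))\rfloor$. Let $F$ be the set of links of cost zero.
2. While some demand is unmet, do the following.
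   - Solve the *residual LP*. It minimizes $c(x')$ over $x'\in[0,1]^{L\setminus F}$, subject to $|F\cap\delta_{L_i}(S)|+x'(\delta_{L_i\setminus F}(S))$ being at least the demand of $(S,i)$, for all pairs.
   - Add each $e\in L\setminus F$ to $F$ independently with probability $\min\{1,Cx'_e\}$.
3. Return $F$.

*Proof of Theorem 4.* The first residual LP has value at most $c(x)$. Consider any round, with solution $x'$. Its expected cost is at most $C\,c(x')$.

All links with $x'_e>1/C$ are bought in this round. Since $x'\le1$, the remaining links fractionally meet the demands left after these purchases. Apply Lemma 15 to the remaining links. A pair whose demand is unmet at the end of the round fails in the sense of that lemma. So $y$ meets the demand that this pair had just before the remaining links were sampled.

Since $y\le1$, the restriction of $y$ to the links still unbought is feasible for the next residual LP. The expected value of that LP is therefore at most $c(x')/2$. Summing over the rounds, the expected total cost is at most $2C\,c(x)$.

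The unbought links have positive integer costs. So the residual LP has value at least $1$ whenever a demand is unmet. More than $t$ rounds are thus needed with probability at most $2^{-t}c(x)$, which gives the stated running time. ∎

## 5 Multiway and Nearly Uniform Requirements

For a partition $\mathcal P$ of $V$, let $\delta_F(\mathcal P)$ be the set of edges of $F$ that join different parts. Both problems use the same second stage. Its treatment of capacities by thresholds is in the spirit of [8].

**Lemma 16.** *Suppose that we are given $F_0\subseteq E$, a capacitated graph $H$ on $V$ with positive minimum cut, a fixed integer $\alpha\ge2$, and a list of partitions $\mathcal P$ with requirements $R(\mathcal P)$. Assume the following.*

- *Every feasible solution $F$ has $u(\delta_F(\mathcal P))\ge R(\mathcal P)$ for each listed $\mathcal P$.*
- *Every non-trivial union of parts of a listed partition is an $\alpha$-cut of $H$.*

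*In polynomial time we can extend $F_0$ to meet all the listed requirements, at additional cost $O(\alpha^2\log^2\alpha+\alpha\log s)\,\mathrm{opt}$.*

*Proof.* For each listed $\mathcal P$ with $D=R(\mathcal P)-u(\delta_A(\mathcal P))>0$, let $\mathcal K(A)$ contain the knapsack-cover inequality
$$\sum_{e\in\delta_{E\setminus A}(\mathcal P)}\min\{u_e,D\}\,x_e\ \ge\ D.$$
Apply Lemma 5 with $\tau=1/8$ to obtain $x$, and buy $A=A(x)$. This adds cost at most $8\,\mathrm{opt}$.

Let $\bar u_e$ be $u_e$ rounded down to a power of two. Apply Theorem 4 to $L=E\setminus A$ and $\hat x=8x$. Use as the subsets $L_i$ the at most $s$ distinct non-empty sets $L^{>t}=\{e\in L:\bar u_e>t\}$ with $t\ge0$. Let $F$ be the result.

Fix a listed partition with $D>0$. A uniformly random union of its parts is crossed by each edge of $\delta_L(\mathcal P)$ with probability $1/2$. Also $\bar u_e\ge u_e/2$. So some union $S$ satisfies
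$$\sum_{e\in\delta_L(S)}\min\{\bar u_e,D\}\,\hat x_e\ \ge\ 2D.$$
This $S$ is non-trivial, and hence is an $\alpha$-cut. Therefore
$$u(\delta_F(\mathcal P))\ \ge\int_0^D|\delta_F(S)\cap L^{>t}|\,dt\ \ge\int_0^D\big(\hat x(\delta_{L^{>t}}(S))-1\big)\,dt\ \ge\ 2D-D=D.\qquad∎$$

Below, we scale all capacities by a common factor and truncate them at $1$. This at most doubles the number of capacity classes.

### 5.1 The $k$-Way Connected Subgraph problem

*Proof of Theorem 3(1).* We treat each $i\le k-1$ separately and return the union of the solutions. Put $R=R_i$. We may assume that $R>0$ and $n>i$.

Minimize $c(x)$ over $x\in[0,1]^E$, subject to every $(i+1)$-way cut having weight at least $R$ under the weights $w_e=\min\{u_e,R\}\,x_e$. This LP has value at most $\mathrm{opt}$. It can be separated in polynomial time for fixed $i$ [12].

Start with the partition $\{V\}$. While some part induces a subgraph with a cut of $w$-weight below $R/i$, split the part along that cut. After $i$ splits we would have an $(i+1)$-way cut of weight below $R$, which is impossible. So we end with at most $i$ parts, which we call *clusters*. Every cut of the subgraph induced by a cluster has $w$-weight at least $R/i$.

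Put $u'_e=\min\{1,iu_e/R\}$ and $x'_e=\min\{1,ix_e\}$. Then $u'_ex'_e\ge\min\{1,iw_e/R\}$, so Lemma 9 applies within each cluster. It gives a set $F_0$ of cost $O(i\log(2s))\,\mathrm{opt}$ in which each cluster induces a subgraph whose cuts have capacity at least $R/(4i)$.

Form $H$ from $(V,F_0,u)$ by joining the clusters in a tree, using at most $i-1$ auxiliary edges of capacity $R/(4i)$. The minimum cut of $H$ is at least $R/(4i)$.

Let $\mathcal P$ be an $(i+1)$-way partition with $u(\delta_{F_0}(\mathcal P))<R$. Every non-trivial union of its parts has capacity below $5R/4$ in $H$, and so is a $5i$-cut. In particular, each part is a $5i$-cut, so there are only $n^{O(i^2)}$ candidates for $\mathcal P$. List these deficient partitions and apply Lemma 16 with $\alpha=5i$.

The cost for this $i$ is $O(i^2\log^2(2i)+i\log s)\,\mathrm{opt}$. Summing over $i$ gives the stated ratio. ∎

### 5.2 Nearly uniform Cap-SNDP

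*Proof of Theorem 3(2).* Put $u'_e=\min\{1,u_e/R\}$. Every cut of a feasible solution has $u'$-capacity at least $1$. Solve the corresponding cut LP and apply Lemma 9. This gives $F_0$ of cost $O(\log(2s))\,\mathrm{opt}$ such that $H=(V,F_0,u)$ has minimum cut at least $R/4$.

The requirement of a cut is the largest requirement of a pair that it separates, which is at most $\gamma R$. So every deficient cut is a $\lceil4\gamma\rceil$-cut of $H$. List the deficient cuts and apply Lemma 16. ∎

## 6 Hardness of Approximating $k$-tier FGC

We reduce from minimum vertex cover in $d$-uniform $d$-partite hypergraphs, with the partition given. For every fixed $d\ge4$ and $\varepsilon>0$, this problem is NP-hard to approximate within $d/2-1+1/(2d)-\varepsilon$ [14].

*Proof of Theorem 2.* Put $d=k-4$. Let $U_1,\dots,U_d$ be the parts of the hypergraph, each of size at most $M$, and put $Q=M^d$. Give the vertices of $U_i$ distinct labels $\sigma(v)$ from $\{0,M^{i-1},\dots,(M-1)M^{i-1}\}$. A choice of one vertex from each part is determined by the sum of its labels. For a hyperedge $f$, let $\sigma(f)<Q$ be this sum.

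Take two nodes and join them by internally disjoint paths $P_0,\dots,P_d$. We call the edges of these paths *segments*. The path $P_0$ has one segment for each hyperedge. For $i\ge1$, the path $P_i$ has one segment for each vertex of $U_i$. Define weight functions $w_j$ on the segments, with bounds $t_j$, as follows.

- For $0\le j\le d$, the function $w_j$ is $1$ on $P_j$ and $0$ elsewhere, and $t_j=1$.
- The function $w_{d+1}$ is $\sigma(v)$ on the segment of $v$ and $Q-\sigma(f)$ on the segment of $f$, and $t_{d+1}=Q$.
- The function $w_{d+2}$ is $Q-\sigma(v)$ on the segment of $v$ and $\sigma(f)$ on the segment of $f$, and $t_{d+2}=dQ$.

Call a cut *light* if its $w_j$-weight is at most $t_j$ for every $j$. A cut crosses all the paths with the same parity. So a light cut crosses each path exactly once, say at the segments of $f,v_1,\dots,v_d$. The last two bounds then say that $\sum_i\sigma(v_i)=\sigma(f)$. Thus the light cuts are exactly those that consist of the segments of one hyperedge and its $d$ vertices.

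Now put $\Lambda=dQ+1$ and define the tiers. The first tier has $q_1=1$. It contains one edge of cost $1$ along the segment of each vertex. For $0\le j\le d+2$, tier $j+2$ adds $\Lambda^jw_j(a)$ copies of each segment $a$, all of cost zero, and has $q_{j+2}=\Lambda^j(t_j+1)$. There are $k$ tiers, the requirements are non-decreasing, and the instance has polynomial size for fixed $k$.

We may assume that a solution $F$ contains all edges of cost zero. Suppose that a cut misses the requirements of tiers $1,\dots,j+1$. Then it has fewer than $q_{j+1}\le\Lambda^j$ edges of $F$ in tier $j+1$. So it misses the requirement of tier $j+2$ if and only if its $w_j$-weight is at most $t_j$.

By induction, a cut is unsafe if and only if it is light and contains no edge of $F$ of cost $1$. Feasible solutions therefore correspond to vertex covers of the same cost. The hardness factor is at least $d/2-1=k/2-3$. ∎

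## References

1. D. Adjiashvili, F. Hommelsheim, M. Mühlenthaler. Flexible graph connectivity. *Math. Program.* 192, 2022.
2. I. Bansal, J. Cheriyan, L. Grout, S. Ibrahimpur. Improved approximation algorithms by generalizing the primal-dual method beyond uncrossable functions. *Algorithmica* 86, 2024.
3. I. Bansal, J. Cheriyan, S. Khanna, M. Simmons. Improved approximation algorithms for capacitated network design and flexible graph connectivity. *ICALP*, 2025. Full version on arXiv.
4. S. Boyd, J. Cheriyan, A. Haddadan, S. Ibrahimpur. Approximation algorithms for flexible graph connectivity. *Math. Program.* 204, 2024.
5. J. Byrka, F. Grandoni, T. Rothvoß, L. Sanità. Steiner tree approximation via iterative randomized rounding. *J. ACM* 60, 2013.
6. R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. *SODA*, 2000.
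7. D. Chakrabarty, C. Chekuri, S. Khanna, N. Korula. Approximability of capacitated network design. *Algorithmica* 72, 2015. arXiv:1009.5734.
8. D. Chakrabarty, E. Grant, J. Könemann. On column-restricted and priority covering integer programs. *IPCO*, 2010.
9. T. Chan, E. Grant, J. Könemann, M. Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. *SODA*, 2012.
10. K. Chandrasekaran, R. Jiang, K. Kalathur. Multi-tier flexible graph connectivity. arXiv:2608.28313, 2026.
11. C. Chekuri, R. Jain. Approximation algorithms for network design in non-uniform fault models. *ICALP*, 2023.
12. O. Goldschmidt, D. Hochbaum. A polynomial algorithm for the $k$-cut problem for fixed $k$. *Math. Oper. Res.* 19, 1994.
13. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1993.
14. V. Guruswami, S. Sachdeva, R. Saket. Inapproximability of minimum vertex cover on $k$-uniform $k$-partite hypergraphs. *SIAM J. Discrete Math.* 29, 2015.
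15. D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* 69, 1995.
16. D. Haussler, N. Littlestone, M. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. *Inform. and Comput.* 115, 1994.
17. S. Ibrahimpur, L. Végh. An $O(\log n)$-approximation algorithm for $(p,q)$-flexible graph connectivity via independent rounding. *IPCO*, 2025.
18. K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. *Combinatorica* 21, 2001.
19. D. Karger. Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. *SODA*, 1993.
20. D. Karger. Minimum cuts in near-linear time. *J. ACM* 47, 2000.
21. N. Klein, N. Olver, Z. S. Yeoh. Thin trees for near minimum cuts. arXiv:2605.12669, 2026.
22. H. Nagamochi, K. Nishimura, T. Ibaraki. Computing all small cuts in an undirected network. *SIAM J. Discrete Math.* 10, 1997.
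23. C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs; W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors. Both in *J. London Math. Soc.* 36, 1961.
24. M. Simmons, I. Bansal, J. Cheriyan. A 5-approximation analysis for the Cover Small Cuts problem. arXiv:2602.01462, 2026.
25. K. Varadarajan. Weighted geometric set cover via quasi-uniform sampling. *STOC*, 2010.
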